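# Exact and exponentially long-lived travelling breathers in fully nonlinear mass-in-mass chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of particles, each carrying an internal mass, in which both kinds of spring are nonlinear. The asymptotic analysis of Wattis gave a nonlinear Schrödinger (NLS) equation when at most one spring has a quadratic term, and a Ginzburg-Landau equation when both do. We show that the Ginzburg-Landau coefficient vanishes identically. We then prove that, apart from a discrete set of wavenumbers, every bright NLS breather of small amplitude $\epsilon$ is close to an exact travelling breather on a ring of $N$ sites. This holds for each $N$ from $\epsilon^{-4}$ up to a size exponentially large in $1/\epsilon$. On the infinite chain we obtain finite-energy breathers with exponentially long lifetimes. No symmetry of the potentials is required, and the results also hold for the monatomic FPUT chain.

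## I. Introduction

Stationary breathers in nonlinear chains have a well-developed existence theory [2,3]. Moving breathers are harder to construct, because they resonate with linear waves. For mass-in-mass chains they have been studied by asymptotic and numerical methods. Liu *et al.* [4] derived an NLS equation for a precompressed granular chain with linear resonators, and Wallen *et al.* [5] treated nonlinear resonators in a linear chain. Wattis [1] allowed both interactions to be nonlinear. When both have quadratic terms he obtained a complex Ginzburg-Landau equation, and concluded that stable pulses should then not be expected at general wavenumbers.

Rigorous results on moving breathers in lattices are of two main kinds. The NLS approximation has been justified for times $O(\epsilon^{-2})$, under nonresonance conditions, in monatomic and polyatomic chains [6–8]. The centre manifold method of Iooss and Kirchgässner [9] has been applied to solutions which recur after moving a fixed number $p$ of sites [10–12]. For the Fermi-Pasta-Ulam-Tsingou (FPUT) chain, Iooss and James [12] obtained exact breathers with exponentially small tails when the potential is even and $p=2$, and left the general persistence problem open. This method relies on a reflection symmetry, which the mass-in-mass chain lacks when both quadratic terms are present. For wave equations, Groves and Schneider [13] constructed modulating pulses on exponentially long domains; see also [14].

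In this paper we first show that the envelope equation is the NLS equation in all cases. Our main results, Theorems 1 and 2 of Section V, apply to either branch of the dispersion relation and to all focusing wavenumbers outside a discrete set. They give exact breathers which travel round a ring for all time, and finite-energy solutions of the infinite chain which keep the breather form for times $e^{{\rm const}/\epsilon}$. These are existence results, and we do not claim stability.

The proof uses several known devices: the pole expansion of a lattice multiplier [15], exponential weights [16], and a variational Lyapunov-Schmidt reduction [19]. Resonances are removed by following eigenvalues as a parameter varies, as in [17,18]. The main step is Lemma 5, which shows that resonant eigenfunctions are spread round the ring. Their eigenvalues therefore increase with the speed of the breather.

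## II. Fully nonlinear mass-in-mass system

The displacements $q_n$ and $Q_n$ of the outer and inner masses satisfy

$$m\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1})-W'(q_n-Q_n),\qquad M\ddot Q_n=W'(q_n-Q_n),\tag{2.1}$$

where

$$V'(r)=r+ar^2+br^3+\cdots,\qquad W'(r)=\rho r+\alpha r^2+\beta r^3+\cdots$$

are analytic near zero and $m,M,\rho>0$. This includes the polynomial forces of [1] and precompressed Hertzian contacts.

Let $u_n=(q_{n+1}-q_n,\ q_n-Q_n)^T$ be the spring extensions and $f_n=(V'(u_n^1),W'(u_n^2))^T$ the forces. With products of vectors taken componentwise,

$$u=Rf-\mathcal N(f),\qquad \mathcal N(f)=a_2f^2+a_3f^3+\cdots,$$

$$R={\rm diag}(1,1/\rho),\qquad a_2=(a,\ \alpha/\rho^3),\qquad a_3=(b-2a^2,\ (\beta\rho-2\alpha^2)/\rho^5).$$

Equations (2.1) become

$$\ddot u+Kf=0,\qquad K(\xi)=\frac1m\begin{pmatrix}d\bar d&d\\ \bar d&1+m/M\end{pmatrix},\tag{2.2}$$

where $K(\xi)$ is the action of $K$ on $e^{i\xi n}$, $d=e^{i\xi}-1$ and $\bar d=e^{-i\xi}-1$. A solution of (2.2) gives one of (2.1) on integrating the equation for $q_0$.

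On the mode $e^{i(\xi n-\nu t)}$, equation (2.2) reads $\hat f=G\hat{\mathcal N}$, where

$$G(\xi,\nu)=(R-K/\nu^2)^{-1}=\frac{\nu^2\Gamma}{\Delta},\qquad 
\Gamma=\begin{pmatrix}mM\nu^2-\rho(m+M)&M\rho d\\ M\rho\bar d&M\rho(m\nu^2-d\bar d)\end{pmatrix},\tag{2.3}$$

$$\Delta=mM\nu^4-\rho(m+M)\nu^2+(\rho-M\nu^2)\,d\bar d .$$

The matrix $G$ is Hermitian for real arguments, and $G(-\xi,-\nu)=G(\xi,\nu)^T$. For large $\nu$ we have $G=R^{-1}+O(\nu^{-2})$.

## III. Asymptotic analysis

We put $\theta=kn-\omega t$, $z=\epsilon(n-ct)$ and $T=\epsilon^2t$, and seek $f=\epsilon F(z,T)Ee^{i\theta}+{\rm c.c.}+O(\epsilon^2)$. The expansion in this section is formal. It identifies the coefficients used in the later proofs.

### A. Equations at $O(\epsilon e^{i\theta})$

The dispersion curve $\Sigma=\{\Delta=0\}$, with $\xi$ taken modulo $2\pi$, is given by

$$4\sin^2(\xi/2)=\Lambda(\nu^2),\qquad \Lambda(y)=my+\frac{M\rho y}{\rho-My}.\tag{3.1}$$

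It has four branches, $\pm\omega_{\rm ac}$ and $\pm\omega_{\rm op}$. They are disjoint, except that the acoustic branches cross at the origin with slopes $\pm c_0$, where $c_0=(m+M)^{-1/2}$.

Let $\omega$ be either positive branch and let $0<k<\pi$. Since $\Lambda'>0$, the group velocity $c=\omega'(k)$ is positive. A null vector of $\omega^2R-K(k)$ is

$$E=(e^{ik}-1,\ \rho(1-C))^T,\qquad C=\frac{\rho}{\rho-M\omega^2}.$$

It satisfies $E^*RE=\omega^2m_e$, where $m_e=m+MC^2$. Hence, near this branch,

$$G(\xi,\nu)=\frac{EE^*}{2\omega m_e\,(\nu-\omega(\xi))}+\text{analytic terms},\tag{3.2}$$

with $E,\omega,m_e$ evaluated at $\xi$.

### B. Equations at $O(\epsilon^2e^{0i\theta})$ and $O(\epsilon^2e^{2i\theta})$

The zeroth and second harmonics of $f$ are $2\epsilon^2|F|^2G^0_0(a_2|E|^2)$ and $\epsilon^2F^2G^0_2(a_2E^2)$, where

$$G^0_0=\lim_{\kappa\to0}G(\kappa,c\kappa)={\rm diag}\Big(\frac{c^2}{c^2-c_0^2},\,0\Big),\qquad G^0_{\pm2}=G(\pm2k,\pm2\omega).$$

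We write $G^0$ for the operator which multiplies harmonic $j=0,\pm2$ by $G_j^0$.

### C. Equations at $O(\epsilon^3e^{i\theta})$

On the first harmonic, $\nu-\omega(\xi)$ acts at leading order as $\epsilon^2(i\partial_T+\frac12\omega''\partial_z^2)$. Thus (3.2) gives

$$2\omega m_e\,(iF_T+\tfrac12\omega''F_{zz})=\eta|F|^2F,\tag{3.3}$$

$$\eta=4(a_2|E|^2)^TG_0^0(a_2|E|^2)+2(a_2E^2)^*G_2^0(a_2E^2)+3a_3\cdot|E|^4 .$$

Both matrices are Hermitian, so **$\eta$ is real for all $a$ and $\alpha$**.

The term in $a\alpha$ is proportional to the real part of $\overline{d(k)^2}\,d(2k)=-8i\sin^2(k/2)\sin k$, and so vanishes. With $D_2=\Delta(2k,2\omega)$, substituting (2.3) gives

$$\begin{aligned}\eta={}&16\sin^4\frac k2\left[3b+\frac{4a^2c_0^2}{c^2-c_0^2}+\frac{8a^2(4M\omega^2-\rho)\sin^2k}{D_2}\right]\\&+(1-C)^4\left[3\beta-\frac{4\alpha^2}{\rho}+\frac{8\alpha^2((m+M)\omega^2-\sin^2k)}{D_2}\right].\end{aligned}\tag{3.4}$$

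For $\alpha=\beta=0$ this agrees with [4]. In the focusing case $\eta\omega''<0$, equation (3.3) has the solution

$$F=A\,{\rm sech}(z)\,e^{i\omega''T/2},\qquad A^2=-2m_e\omega\omega''/\eta .\tag{3.5}$$

The imaginary part $\zeta$ of the cubic coefficient in [1] can be traced to two slips. We use the notation of its arXiv version and put $h_k=\sin^3(k/2)\cos(k/2)$. The linear system in its Sec. III D gives

$$\hat\alpha_g=\frac{4\alpha M\omega^2(1-C)^2}{D_2},\qquad \hat a_g-\hat a_s=\frac{64ah_kM\omega^2}{D_2}.$$

The solvability condition in its Sec. III H then gives

$$\zeta=-32ah_k\hat\alpha_g+2\alpha(1-C)^2(\hat a_g-\hat a_s)=0 .$$

The printed formulae have $M\omega^2-\rho$ in place of $4M\omega^2-\rho$ in $\hat a_g$, and the opposite sign on the first term of $\zeta$.

### D. Admissible wavenumbers

A *tangency point* is a point of $\Sigma\setminus\{0\}$ where the slope equals $c$. These points form at most five pairs $\pm(\xi_i,\nu_i)$, with $\nu_i>0$ and $(\xi_0,\nu_0)=(k,\omega)$; see Appendix A. We call $k$ *admissible* if:

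- **(A1)** $c\ne c_0$, and $\Sigma$ has nonzero curvature at each tangency point;
- **(A2)** $(jk,j\omega)\notin\Sigma$ for all integers $j\ge2$;
- **(A3)** for $i\ge1$, we have $(\xi_i,\nu_i)\pm(k,\omega)\notin\Sigma$, and $j\nu_i/\omega\notin\mathbb Z$ for $j=1,\dots,5$.

These conditions involve only $m,M,\rho$. They allow three-wave resonances of the carrier with waves whose group velocities differ from $c$.

**Lemma 1.** *On the optical branch, all but finitely many $k\in(0,\pi)$ are admissible. On the acoustic branch the same holds in $[k_1,\pi)$, for each $k_1>0$.*

The proof is in Appendix A.

## IV. Analysis beyond all orders

Fix an admissible $k_*$ with $\eta\omega''<0$, and put $c_*=\omega'(k_*)$. Throughout, $\epsilon$ is sufficiently small. Constants in $O(\cdot)$ and $\lesssim$ depend only on the chain, the branch and $k_*$. We write $x=n-ct$, $z=\epsilon x$ and $D=-i\partial_x$.

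### A. Choice of speed and frequency

For $c$ near $c_*$, define $k$ near $k_*$ by $\omega'(k)=c$. The intercepts $\Theta_i(c)=\xi_i-\nu_i/c$ of the tangent lines satisfy $\Theta_i'=\nu_i/c^2$.

Take a prime $p\in[\epsilon^{-3/2},2\epsilon^{-3/2}]$. For six consecutive integers $l$ nearest to $p\Theta_0(c_*)/2\pi$, solve $\Theta_0(c^{(l)})=2\pi l/p$. Then $c^{(l)}=c_*+O(1/p)$, and

$$\frac p{2\pi}\big[\Theta_i(c^{(l+j)})-\Theta_i(c^{(l)})\big]=j\nu_i/\omega+O(1/p).$$

By (A3), for each $i\ge1$ at most one of the six numbers $p\Theta_i(c^{(l)})/2\pi$ lies within a small fixed distance of $\mathbb Z$. Also, at most one $l$ is divisible by $p$. This excludes at most five values. We choose a remaining one and set

$$\vartheta=2\pi l/p,\qquad \kappa_0=k-\vartheta,\qquad \Omega=c\kappa_0,\qquad\text{so that}\quad kn-\Omega t=\vartheta n+\kappa_0x .$$

Since $\Omega-\omega(k)=c(\Theta_0(c)-\vartheta)$, there is $c_\epsilon=c^{(l)}+O(\epsilon^2)$ such that

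$$k=k_*+O(\epsilon^{3/2}),\qquad \Omega=\omega(k)-\tfrac12\omega''(k)\epsilon^2+O(\epsilon^3)\tag{4.1}$$

for all complex $c$ with $|c-c_\epsilon|<2\epsilon^3$. On the real interval $I=[c_\epsilon-\epsilon^3,c_\epsilon+\epsilon^3]$ we have

$$\Theta_0-\vartheta=O(\epsilon^2),\qquad {\rm dist}\big(\Theta_i,\tfrac{2\pi}p\mathbb Z\big)\gtrsim1/p\quad(i\ge1).\tag{4.2}$$

### B. The approximate breather

Fix a small $\kappa_1>0$, independent of $\epsilon$. Let $\chi$ be an even cutoff which equals 1 on $[-\kappa_1,\kappa_1]$, vanishes outside $[-2\kappa_1,2\kappa_1]$, and satisfies $|\chi^{(r)}|\le {\rm const}^{r+1}(r!)^2$. If $g$ is analytic and bounded for $|\kappa|<3\kappa_1$, repeated integration by parts shows that $(\chi g)(D)$ has a convolution kernel of size $O(\sup|g|\,e^{-2\gamma\sqrt{|x|}})$. Here $\gamma\in(0,\frac14)$ is a constant.

We use the submultiplicative weight $w(x)=\exp(\gamma\min\{\epsilon|x|,\sqrt{|x|}\})$, which satisfies

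$$\int\frac{dx}{w}\lesssim\frac1\epsilon,\qquad \frac1w\le e^{-\gamma\epsilon|x|}+e^{-\gamma/\epsilon}.\tag{4.3}$$

For $U=\sum_jU_j(x)e^{ij\theta}$, analytic in the strip $|{\rm Im}\,x|<1/\epsilon$, put

$$\|U\|_{(0)}=\sum_je^{|j|}\sup_xw({\rm Re}\,x)|U_j(x)|,\qquad \|U\|_{(1)}=\|U\|_{(0)}+\|\partial_zU\|_{(0)} .$$

Both are algebra norms, and convolution with a kernel $h$ has norm at most $\int|h|w$. Shifting the contour in the Fourier integral gives

$$|\hat U_j(\sigma)|\lesssim\epsilon^{-1}e^{-|j|-|\sigma|/\epsilon}\|U\|_{(0)} .\tag{4.4}$$

Put $G_j(\kappa)=G(jk+\kappa,j\Omega+c\kappa)$. Let $\mathcal G$ act on harmonic $j$ as $(\chi G_j)(D)$ if $|j|\le1/\epsilon$, and as zero otherwise. Let

$$Y_*=A\,{\rm sech}(z)\,(Ee^{i\theta}+\bar Ee^{-i\theta}).$$

In this section $A,E,G^0$ and the coefficients of (3.3) are evaluated at $k_*$.

**Lemma 2.** *The equation $U=\mathcal G\mathcal N(U)$ has a real solution, depending smoothly on $c\in I$, with*

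$$\|U-\epsilon Y_*\|_{(1)}\lesssim\epsilon^2,\qquad\|\partial_cU\|_{(1)}\lesssim\epsilon^{-1}.$$

*Proof.* We allow complex $c$ with $|c-c_\epsilon|<2\epsilon^3$.

*The multipliers.* By (A1) and (A2), the $G_j$ with $j\neq\pm1$ and $|j|\le1/\epsilon$ are analytic and uniformly bounded for $|\kappa|<3\kappa_1$. For $j=0,\pm2$, the mean value theorem shows that $(\chi G_j)(D)-G^0_j$ is $O(\epsilon)$ as a map from the norm $(1)$ to the norm $(0)$.

By (4.1), the function $\Omega+c\kappa-\omega(k+\kappa)$ has exactly two zeros in this disc, $\kappa_\pm=\pm i\epsilon+O(\epsilon^2)$. By (3.2),

$$G_1=\frac{H(\kappa)}{(\kappa-\kappa_+)(\kappa-\kappa_-)},\qquad H(0)=-\frac{EE^*}{m_e\omega\omega''}+O(\epsilon),$$

with $H$ bounded and analytic. The two pole terms have the combined kernel $H(0)e^{-\epsilon|x|}/2\epsilon+O(e^{-\epsilon|x|/2})$, and the rest of $G_1$ is bounded and analytic. Applying $\chi(D)$ changes this kernel by $O(1/\epsilon)$ in $L^1(w\,dx)$. Therefore, in both norms,

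$$\epsilon^2(\chi G_1)(D)=-\frac{EE^*}{m_e\omega\omega''}(1-\partial_z^2)^{-1}+O(\epsilon).\tag{4.5}$$

The same holds for $j=-1$ with the conjugate matrix.

*Reduction.* Write $U=\epsilon Y+\epsilon^2Z$, where $Y$ contains the harmonics $\pm1$ and $Z$ the others. For bounded $Y$, the equation for $Z$ is a contraction and gives $Z=\mathcal G(a_2Y^2)+O(\epsilon)$.

Let $\mathcal C(Y)$ be the part of $2a_2YG^0(a_2Y^2)+a_3Y^3$ in harmonics $\pm1$. Let $\mathcal T(Y)$ be the result of applying the leading term of (4.5) to $\mathcal C(Y)$. Since $Y^2$ has no first harmonic, and $(1-\partial_z^2)^{-1}$ gains a derivative, the remaining equation is

$$Y=\mathcal T(Y)+O(\epsilon)\tag{4.6}$$

in the norm $(1)$. The remainder is analytic in $Y$, so its derivative is also $O(\epsilon)$. By (3.5), $Y_*=\mathcal T(Y_*)$.

*Linearisation.* Let $\mathcal K=\mathcal T'(Y_*)$. A bounded solution of $Y=\mathcal KY$ has the form $F_+Ee^{i\theta}+F_-\bar Ee^{-i\theta}$, where

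$$(1-\partial_z^2-6\,{\rm sech}^2z)(F_++F_-)=0,\qquad(1-\partial_z^2-2\,{\rm sech}^2z)(F_+-F_-)=0 .$$

The bounded solutions of these equations are multiples of ${\rm sech}\,z\tanh z$ and ${\rm sech}\,z$ respectively. Thus

$$\ker(1-\mathcal K)={\rm span}\{\partial_\theta Y_*,\partial_zY_*\}.\tag{4.7}$$

There are no generalised eigenvectors. Indeed, if $h$ is either scalar solution, then $(1-\partial_z^2)h$ is not orthogonal to $h$.

Replacing $w$ by $e^{\gamma|z|}$ gives a smaller space, which does not depend on $\epsilon$. The operator $\mathcal K$ is compact there, since it is smoothing and its coefficients decay like $e^{-2|z|}$. It also maps our original space boundedly into the smaller one. Let $\Pi_*=\Pi_*\mathcal K$ be its spectral projection onto (4.7). The formula

$$(1-\mathcal K+\Pi_*)^{-1}=1+(1-\mathcal K+\Pi_*)^{-1}(\mathcal K-\Pi_*)$$

bounds this inverse uniformly on the original space.

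We subtract $\Pi_*(Y-Y_*)$ from the right side of (4.6). The contraction theorem gives $Y=Y_*+O(\epsilon)$, analytic in $c$ and real for real $c$, with

$$U-\mathcal G\mathcal N(U)=\lambda_1\partial_\theta Y_*+\lambda_2\partial_zY_*$$

for some numbers $\lambda_1,\lambda_2$.

*The two extra terms vanish.* Pair this equation with $\partial_\theta\mathcal N(U)$ and with $\partial_z\mathcal N(U)$, using the bilinear form $\iint U\cdot\tilde U\,d\theta\,dz/2\pi$. The left side gives zero, since $\mathcal N$ is a gradient and $\mathcal G$ is symmetric and commutes with derivatives. With $F=A\,{\rm sech}\,z$, the matrix multiplying $(\lambda_1,\lambda_2)$ is

$$\epsilon^3\,{\rm diag}\Big(2\eta\int F^4dz,\ 6\eta\int F^2F_z^2dz\Big)+O(\epsilon^4).$$

Hence $\lambda_1=\lambda_2=0$. Finally, Cauchy's estimate applied to $U-\epsilon Y_*$ bounds $\partial_cU$. ∎

### C. Equations on a ring

Let $\epsilon^{-4}\le N\le e^{\gamma_0/\epsilon}$. We call a quantity *negligible* if it is $O(N^{C'}e^{-\gamma'/\epsilon})$, with constants $C',\gamma'>0$ independent of $\gamma_0$. Only finitely many such bounds occur. We choose $\gamma_0>0$ so small that all of them are below $e^{-20\gamma_0/\epsilon}\le N^{-20}$.

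We seek forces of the form $f_n(x)$, with $x=n-ct$ and

$$f_{n+p}(x)=f_n(x)=f_{n+N}(x+N).$$

The quantity $|f(x)|^2=p^{-1}\sum_{n\bmod p}|f_n(x)|^2$ has period $N$. We write $\|f\|_r$ for the $L^r$ norm of $|f(x)|$ on $[-N/2,N/2]$. The Fourier modes are

$$e^{i(\delta n+\kappa x)},\qquad\delta\in\tfrac{2\pi}p\mathbb Z\pmod{2\pi},\qquad\delta+\kappa\in\tfrac{2\pi}N\mathbb Z .$$

They have $(\xi,\nu)=(\delta+\kappa,c\kappa)$, so they lie on $p$ *lines* of slope $c$, labelled by $\delta$.

Let $\Pi$ remove the modes with $\kappa=0$, and let $\mathcal H$ be its range in $L^2$. Let $\mathcal A$ be the multiplier $K(\delta+\kappa)/\kappa^2$, set to zero when $\kappa=0$. It is compact, nonnegative and independent of $c$. If $(1-\Pi)f$ is a constant multiple of $(1,0)^T$, then (2.2) is equivalent to

$$\mathcal E(f):=\Pi(Rf-\mathcal N(f))-c^{-2}\mathcal Af=0 .\tag{4.8}$$

For a phase $\phi$ and a shift $s$, define the periodisation

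$$f^{\rm ap}={\rm per}\,U=\sum_{\ell\in\mathbb Z}U\big(\vartheta(n+\ell N)+\kappa_0(x+\ell N)+\phi,\ x+\ell N+s\big).$$

Translation of $x$ by $\tau$ replaces $(\phi,s)$ by $(\phi+\kappa_0\tau,s+\tau)$. By Poisson summation, $U_j$ contributes

$$N^{-1}\hat U_j(\sigma)e^{i(j\phi+\sigma s)}\quad\text{to the mode}\quad\delta=j\vartheta,\ \ \kappa=j\kappa_0+\sigma .\tag{4.9}$$

Only $j=\sigma=0$ contributes to $\kappa=0$. That contribution lies in the range of $G_0(0)$, so it is a multiple of $(1,0)^T$. It does not depend on $\phi$ or $s$.

The residual $\mathcal E(f^{\rm ap})$ has two sources. The modes of $\mathcal N(U)$ discarded by $\mathcal G$ are negligible by (4.4). The overlap between different terms of the sum is $O(e^{-\gamma\sqrt{N/2}})$. So the residual and its derivatives in $\phi$ and $s$ are uniformly negligible. In the same way, $P:=\mathcal N'(f^{\rm ap})$ differs negligibly from ${\rm per}\,\mathcal N'(U)$.

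On $\mathcal H$ we define

$$L=\Pi(R-P)\Pi-c^{-2}\mathcal A,\qquad \psi_1=\epsilon^{-1/2}\partial_\phi f^{\rm ap},\qquad\psi_2=\epsilon^{-3/2}\partial_sf^{\rm ap},$$

$$\Psi v=\sum_i\langle\psi_i,v\rangle\psi_i,\qquad\tilde L=L+\Psi .$$

The operator $\tilde L$ is self-adjoint, with discrete spectrum near zero. Each $L\psi_i$ is negligible. By Lemma 2, the Gram matrix of the $\psi_i$ tends to a positive diagonal matrix as $\epsilon\to0$.

We call $v$ a *resonant eigenfunction* if

$$\tilde Lv=\lambda v,\qquad\|v\|_2=1,\qquad|\lambda|\le N^{-3}.$$

Pairing this equation with the $\psi_i$ shows that the numbers $\langle\psi_i,v\rangle$ are negligible. Hence $\Psi v$ and $(L-\lambda)v$ are negligible too.

### D. Frequencies of resonant eigenfunctions

Each line has the form $\delta=j\vartheta$, with $j$ unique modulo $p$. We define the *offset* of a mode by $\sigma=\kappa-j\kappa_0\pmod{p\kappa_0}$. Offsets add when modes are multiplied. Let $v_{\rm in}$ be the part of $v$ with $|\sigma|\le\kappa_1/2$.

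**Lemma 3.** *For a resonant eigenfunction, $\|v_{\rm in}\|_2$ is negligible.*

*Proof.* By translation we take $s=0$. We may replace $P$ by ${\rm per}\,\mathcal N'(U)$.

*Separation of $v_{\rm in}$.* The symbol $G$ is uniformly bounded on the set $\kappa_1/8\le|\sigma|\le\kappa_1$. Let $\tau(\sigma)$ be the smaller of $\kappa_1/8$ and the distance from $\sigma$ to the complement of this set. Let $X$ be the multiplier $e^{\tau(\sigma)/2\epsilon}$.

Since $\tau$ is 1-Lipschitz, (4.4) and (4.9) give $\|XPX^{-1}\|\lesssim\epsilon$. On the set above, $v=G((P+\lambda)v-\Psi v)$, and off it $X=1$. Hence

$$\|Xv\|_2\lesssim1+\epsilon\|Xv\|_2+e^{\kappa_1/16\epsilon}\times\text{(a negligible term)}.$$

So $v$ is negligible for $\kappa_1/4\le|\sigma|\le3\kappa_1/4$, where $X=e^{\kappa_1/16\epsilon}$. The terms of $P$ which change the offset by more than $\kappa_1/4$ are also negligible, as are the parts of $\psi_i$ with $|\sigma|>\kappa_1/2$. It follows that $(L-\lambda)v_{\rm in}$ and $\langle\psi_i,v_{\rm in}\rangle$ are negligible. Since $|\lambda|\ll\epsilon^2$, it remains to prove

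$$\|h\|_2\lesssim\epsilon^{-2}\|Lh\|_2+\sum_i|\langle\psi_i,h\rangle|\qquad\text{for }h=h_{\rm in}\in\mathcal H.\tag{4.10}$$

*Proof of (4.10).* If it fails, there is a sequence with $\epsilon\to0$, $\|h\|_2=1$, $Lh=o(\epsilon^2)$ and $\langle\psi_i,h\rangle\to0$. Write $h=\sum_jh_j(x)e^{ij\theta}$, where $\theta=\vartheta n+\kappa_0x+\phi$ and each $h_j$ has frequencies $|\sigma|\le\kappa_1/2$. Let $h'$ consist of the terms $j=\pm1$, and put $h''=h-h'$.

On the modes in question we have $h=G(Ph+Lh)$, so $h''=O(\epsilon)$. Also

$$P=2\epsilon a_2Y+\epsilon^2\big(2a_2G^0(a_2Y_*^2)+3a_3Y_*^2\big)+O(\epsilon^3).$$

Since $Yh'$ has no first harmonic, the first harmonics of $Ph$ are $O(\epsilon^2)$. The bound $|\epsilon^2G_{\pm1}(\sigma)|\lesssim(1+\sigma^2/\epsilon^2)^{-1}$ then shows that $\epsilon^{-1/2}h_{\pm1}$ are bounded in $H^2$ as functions of $z$.

We may therefore replace the multipliers by their limits. This gives

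$$h''=2\epsilon G^0(a_2Y_*h')+o(\epsilon),\qquad h'=\mathcal Kh'+o(1).$$

The mean removed by $\Pi$ contributes only $O(\sqrt{\epsilon/N})=o(\epsilon)$ to the first of these.

A subsequence of the rescaled $h'$ converges locally to an $H^2(\mathbb R)$ solution of $h_\infty=\mathcal Kh_\infty$. This limit is orthogonal to the kernel (4.7), so it is zero. Since the coefficients of $\mathcal K$ decay, $\mathcal Kh'\to0$ in norm. Thus $h\to0$, a contradiction. ∎

**Lemma 4.** *Fix $c\in I$. If $\tilde L$ has an eigenvalue with $|\lambda|\le\frac12N^{-3}$ for some $(\phi,s)$, then it has a resonant eigenfunction for $\phi=s=0$.*

*Proof.* By translation we take $\phi=0$. Represent offsets in $[0,p\kappa_0)$, and let $J$ be the unitary multiplier $e^{-is\sigma}$. Discard $v_{\rm in}$ and the terms of $P$ which change offsets by more than $\kappa_1/4$, all of which are negligible.

In the remaining products no offset crosses $0$ or $p\kappa_0$. So (4.9) gives $JP|_s\,v=P|_{s=0}\,Jv$, up to a negligible error. Moreover $J$ commutes with $R$, $\mathcal A$ and $\Pi$, and $\Psi|_{s=0}\,Jv$ is negligible by Lemma 3. Thus $(\tilde L|_{s=0}-\lambda)Jv$ is negligible, and the result follows from self-adjointness. ∎

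### E. Spatial extent of resonant eigenfunctions

**Lemma 5.** *For $\phi=s=0$, every real resonant eigenfunction satisfies $\|v\|_\infty\lesssim(p/N)^{1/2}$.*

*Proof.* The eigenvalue equation shows that $v$ is continuous, since $\mathcal A$ gains two derivatives. For $|x|\le N/2$ put

$$\mathfrak m=\|v\|_\infty,\qquad\mathfrak b=(p/N)^{1/2}+\epsilon^{1/4}\mathfrak m,\qquad S(x)=\epsilon\int_{-N/2}^x\frac{|v|}{w}\,dx'.$$

Then $\mathfrak m\ge N^{-1/2}$, $S\lesssim\mathfrak m$, $S(-N/4)\lesssim\epsilon\mathfrak m$ and $p^{1/2}\epsilon\,\mathfrak m\lesssim\mathfrak b$. We shall prove

$$|v(x)|\lesssim\mathfrak b+S(x).\tag{4.11}$$

Gronwall's inequality and (4.3) then give $\mathfrak m\lesssim\mathfrak b$, which implies the lemma.

Put $g=(P+\lambda)v-\Psi v$. Then $\Delta\hat v=\nu^2\Gamma\hat g$ on every mode, both sides being zero when $\kappa=0$. Let $P_++P_-={\rm per}(2\epsilon a_2Y)$, split into harmonics $\pm1$. We have $|P_\pm|\lesssim\epsilon/w$. Multiplication by $P_\pm$ sends the line $\delta$ to $\delta\pm\vartheta$, and shifts $(\xi,\nu)$ by $\pm(k,\omega)+O(\kappa_1)$. Lemma 2 gives

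$$\|g\|_2\lesssim1,\qquad\|g\|_\infty+\|g-(P_++P_-)v\|_1\lesssim\epsilon\mathfrak m,\qquad\int_{-N/2}^x|g|\lesssim S(x)+\epsilon\mathfrak m .\tag{4.12}$$

Below, $B$ denotes any multiplier whose symbol is smooth and compactly supported in $\kappa$, uniformly over the lines. Its kernel decays rapidly. If $(D-\kappa_a)y=g_1+Bg_2$, where $\kappa_a$ is real and may depend on the line, then

$$|y(x)|\lesssim N^{-1/2}\|y\|_2+\|g_1\|_1+\|g_2\|_\infty+\int_{-N/2}^{\max(x,-N/4)}|g_2| .\tag{4.13}$$

To see this, integrate from a point of $[-N/2,-N/4]$ where $|y|\le2N^{-1/2}\|y\|_2$. The term $\|g_2\|_\infty$ accounts for the shift of the limits of integration by the convolution $B$.

We now use a fixed smooth partition of unity in $(\xi,\nu)$. One member vanishes near $\Sigma$, and the others are supported in discs of radius much less than $\kappa_1$. The origin and each tangency point for $c_*$ is the centre of one disc and lies outside the closures of the other supports. We prove (4.11) for each piece $y$ of $v$.

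*(i) Away from $\Sigma$.* The cutoff times $G$ is a constant plus a symbol whose $\kappa$-derivatives of order at most two are $O((1+\kappa^2)^{-1})$. It is therefore bounded on $L^\infty$, and $\|y\|_\infty\lesssim\epsilon\mathfrak m$. The same holds for any fixed compactly supported cutoff vanishing near $\Sigma$.

*(ii) Where the lines cross $\Sigma$ transversally.* On each line $\Delta$ has one simple real zero $\kappa_a$, so $(D-\kappa_a)y=Bg$. Now (4.12) and (4.13) give (4.11).

*(iii) Near the origin.* The part of the piece on the line $\delta=0$ is negligible by Lemma 3. On each other line, $\Delta$ has two real zeros $\kappa_a,\kappa_b$, asymptotic to $c_0\delta/(c-c_0)$ and $-c_0\delta/(c+c_0)$. Thus $|\kappa_a|$, $|\kappa_b|$ and $|\kappa_a-\kappa_b|$ are all comparable to $|\delta|$, and

$$(D-\kappa_a)(D-\kappa_b)y=D^2Bg .$$

Define

$$y_a=\frac{(D-\kappa_b)y-(D+\kappa_a)Bg}{\kappa_a-\kappa_b},$$

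and define $y_b$ by exchanging $a$ and $b$. Then

$$y=Bg+y_a+y_b,\qquad(D-\kappa_a)y_a=\frac{\kappa_a^2}{\kappa_a-\kappa_b}Bg .$$

For $|\kappa|\le|\kappa_a|/2$, the last equation makes $\hat y_a$ a bounded multiple of $\widehat{Bg}$. For other $\kappa$, we have $\hat y_a=\kappa_a^2(\kappa-\kappa_b)\hat y/((\kappa_a-\kappa_b)\kappa^2)$, a bounded multiple of $\hat y$. Hence $\|y_a\|_2\lesssim1$.

Apply (4.13) to $|\delta|^{-1/2}y_a$ and $|\delta|^{-1/2}y_b$. After restriction to any set of lines with $0<|\delta|\le r\le1$, this gives

$$\big|(|\delta|^{-1/2}y)(x)\big|\lesssim\mathfrak b+r^{1/2}S(x).\tag{4.14}$$

This implies (4.11). The argument for (4.14) applies to any fixed cutoff supported within $O(\kappa_1)$ of the origin.

*(iv) Near a tangency point.* By conjugation it suffices to treat $(\xi_i,\nu_i)$. If $i=0$, the part on the line $\delta=\vartheta$ is negligible by Lemma 3. On all remaining lines, (4.2) gives $|\delta-\Theta_i|\gtrsim1/p$. For $i=0$ this distance is comparable to $|\delta-\vartheta|$.

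By (A1) and the Weierstrass preparation theorem,

$$(D-\kappa_a)(D-\kappa_b)y=Bg,\qquad|\kappa_a-\kappa_b|\asymp|\delta-\Theta_i|^{1/2},$$

where the roots are real or complex conjugate. We write $y=y_a+y_b$, with $y_a=(D-\kappa_b)y/(\kappa_a-\kappa_b)$. Then $\|y_a\|_2\lesssim p^{1/2}$, and

$$(D-\kappa_a)y_a=\frac{Bg}{\kappa_a-\kappa_b}.$$

Only the parts of $v$ near $(\xi_i,\nu_i)\mp(k,\omega)$ contribute to $BP_\pm v$. By (A2) and (A3) these points are off $\Sigma$, so step (i) applies to them. The one exception is the origin, when $i=0$.

Using (4.12), we can therefore write the right side as $g_1+Bg_2$, where $\|g_1\|_1\lesssim p^{1/2}\epsilon\mathfrak m\lesssim\mathfrak b$. Here $g_2=0$ if $i\ge1$. If $i=0$, then $g_2=(\kappa_a-\kappa_b)^{-1}P_+y_0$, where $y_0$ is $v$ cut off near the origin. On lines with $0<|\delta-\vartheta|\le r$, estimate (4.14) gives

$$|g_2(x)|\lesssim\frac{\epsilon}{w(x)}\big(\mathfrak b+r^{1/2}S(x)\big).\tag{4.15}$$

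On the lines with real roots, (4.13) and (4.15) with $r=1$ give (4.11), since $S$ is increasing.

On the lines with complex roots, $(D-\kappa_a)^{-1}$ has a kernel of modulus at most $e^{-|{\rm Im}\,\kappa_a||x|}$, where $|{\rm Im}\,\kappa_a|\asymp|\delta-\Theta_i|^{1/2}\gg1/N$. We divide these lines into two sets:

- If $|\delta-\Theta_i|\le\epsilon^{1/2}$, then $\|y_a\|_\infty\lesssim\|g_1\|_1+\|g_2\|_1\lesssim\mathfrak b$, by (4.15) with $r=2\epsilon^{1/2}$.
- If $|\delta-\Theta_i|>\epsilon^{1/2}$, then directly $\|y_a\|_\infty\lesssim\epsilon^{-1/2}\|g\|_\infty\lesssim\mathfrak b$.

The same estimates hold for $y_b$. This proves (4.11). ∎

### F. Removal of resonances

**Lemma 6.** *There is $c\in I$ such that $\|\tilde L^{-1}\|\le2N^3$ for all $\phi$ and $s$.*

*Proof.* Take $\phi=s=0$ and put $r_0=\frac12\min(1,1/\rho)$. Then $\Pi(R-P)\Pi+\Psi\ge r_0$. Also $c^{-2}\mathcal A\le r_0/2$ on the orthogonal complement of a fixed space of dimension $O(pN)$. By the min-max principle, only the lowest $O(pN)$ eigenvalues of $\tilde L$ can approach zero.

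The family $\tilde L(c)$ is continuously differentiable on the fixed space $\mathcal H$. Each ordered eigenvalue is therefore Lipschitz, and for almost every $c$ its derivative is $\langle v,\partial_c\tilde L\,v\rangle$ for some unit eigenfunction $v$ [20]. When $|\lambda|\le N^{-3}$, this gives

$$\frac{d\lambda}{dc}=\frac2c\big(\langle v,(R-P)v\rangle-\lambda\big)-\langle v,\partial_cP\,v\rangle+\text{negligible terms}.$$

We have $\partial_cf^{\rm ap}={\rm per}(\partial_cU+x\,\partial_c\kappa_0\,\partial_\theta U)$, so Lemma 2 gives $\int\max_n|\partial_cP_n|\,dx\lesssim\epsilon^{-2}$. By Lemma 5,

$$|\langle v,\partial_cP\,v\rangle|\lesssim\epsilon^{-2}p/N\lesssim\epsilon^{1/2}.$$

Thus $d\lambda/dc\gtrsim1$ whenever $|\lambda|\le N^{-3}$. Each eigenvalue consequently lies in $[-N^{-3},N^{-3}]$ for a set of speeds of measure $O(N^{-3})$. The union of these sets has measure $O(pN^{-2})\ll\epsilon^3$. Choose $c\in I$ outside it, and apply Lemma 4. ∎

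## V. Results

In terms of spring extensions, the leading order breather is

$$u^{\rm br}_n(t)=\epsilon A\,{\rm sech}\big(\epsilon(n-ct)\big)\begin{pmatrix}e^{ik}-1\\1-C\end{pmatrix}e^{i(kn-\Omega t+\phi)}+{\rm c.c.}\tag{5.1}$$

### A. Exact breathers on a ring

**Theorem 1.** *On either branch, let $k_*\in(0,\pi)$ be admissible, with $\eta\omega''<0$. There are $\epsilon_0,\gamma,\gamma_0>0$ with the following property. For every $0<\epsilon<\epsilon_0$ and every integer $N\in[\epsilon^{-4},e^{\gamma_0/\epsilon}]$, there are a phase $\phi$, an integer $p\ge1$, parameters*

$$k=k_*+O(\epsilon^{3/2}),\qquad c=\omega'(k),\qquad\Omega=\omega(k)-\tfrac12\omega''(k)\epsilon^2+O(\epsilon^3),$$

*and a solution of (2.1), defined for all $t\in\mathbb R$, such that*

$$u_{n+N}(t)=u_n(t),\qquad u_{n+p}(t+p/c)=u_n(t),$$

$$|u_n(t)-u_n^{\rm br}(t)|\lesssim\epsilon^2e^{-\gamma\epsilon|n-ct|}+e^{-10\gamma_0/\epsilon}\qquad\text{for }|n-ct|\le N/2 .\tag{5.2}$$

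*Proof.* Take $c$ from Lemma 6. Nonzero frequencies satisfy $|\kappa|\ge2\pi/(pN)$, so the Cauchy-Schwarz inequality gives $\sup|\mathcal Av|\lesssim N^{5/2}\|v\|_2$. The equation $\tilde Lv=h$ can be written as

$$(R-P)v=h+c^{-2}\mathcal Av-\Psi v-(1-\Pi)Pv .$$

Hence $\tilde L^{-1}$ has norm at most $N^7$ on the continuous functions in $\mathcal H$, with the supremum norm.

The contraction theorem, in the ball of radius $N^{-8}$, now gives a unique $v(\phi,s)\in\mathcal H$ with

$$\mathcal E(f^{\rm ap}+v)+\Psi v=0 .\tag{5.3}$$

It is negligible and continuously differentiable in $(\phi,s)$. Differentiating (5.3) shows that $\partial_\phi v$ and $\partial_sv$ are negligible too.

Along directions in $\mathcal H$, the map $\mathcal E$ is the gradient of the translation-invariant functional

$$\mathcal J(f)=\frac1p\sum_{n\bmod p}\int_{-N/2}^{N/2}\Phi(f_n)\,dx-\frac{\langle f,\mathcal Af\rangle}{2c^2},\qquad\nabla\Phi(f)=Rf-\mathcal N(f).$$

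By uniqueness of $v$, the value $\mathcal J(f^{\rm ap}+v)$ is a $2\pi$-periodic function of $\phi-\kappa_0s$. It therefore has a critical point, which we may take with $s=0$. At that point, (5.3) gives

$$\langle\Psi v,\ \psi_i+\text{negligible terms}\rangle=0,\qquad i=1,2.$$

Since $\Psi v$ lies in the span of the $\psi_i$, whose Gram matrix is uniformly invertible, $\Psi v=0$.

Thus $f=f^{\rm ap}+v$ solves (4.8), and so solves (2.2). The solution is classical because $\ddot u=-Kf$ is continuous. Lemma 2 and (4.3) give (5.2). ∎

The sum of $u^1_n$ over a period is bounded and has zero second derivative in time. So $q_{n+N}-q_n$ is constant, and the solution describes a ring of fixed circumference.

### B. Finite-energy breathers on the infinite chain

**Theorem 2.** *Under the hypotheses of Theorem 1, for every sufficiently small $\epsilon$ there are parameters $k,c,\Omega,\phi$ as above and a finite-energy solution of (2.1) on $\mathbb Z$ such that*

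$$|u_n(t)-u^{\rm br}_n(t)|\lesssim\epsilon^2e^{-\gamma\epsilon|n-ct|}+e^{-9\gamma_0/\epsilon},\qquad\|u(t)-u^{\rm br}(t)\|_{\ell^2}\lesssim\epsilon^{3/2},$$

*for all $n\in\mathbb Z$ and $|t|\le e^{\gamma_0/(3\epsilon)}$.*

Since $\|u^{\rm br}\|_{\ell^2}\asymp\epsilon^{1/2}$, the relative error is $O(\epsilon)$ throughout this time.

*Proof.* Take $N=\lfloor e^{\gamma_0/\epsilon}\rfloor$ and consider $|t|\le N^{1/2}$. Let $\bar u$ equal the solution of Theorem 1 for $-N/2\le n<N/2$, and zero elsewhere. It is $O(N^{-10})$ for $|n|>N/4$. It solves (2.2), apart from errors $O(N^{-10})$ at the sites next to the two cuts.

Let $u$ be the $\ell^2$ solution with the same initial data. Since $\sum_n\dot u^1_n(0)=0$, the initial velocities $\dot q_n(0)=\sum_{n'<n}\dot u^1_{n'}(0)$ and $\dot Q_n(0)$ have finite support. The energy is therefore finite.

Put $h=u-\bar u$, and work on the maximal time interval where $\|h\|_{\ell^2}\le N^{-5}$. For $|n|\le N/2-2$ we have

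$$|\ddot h_n|\lesssim\max_{|n'-n|\le1}|h_{n'}| .$$

Integrating and iterating $r=\lfloor N/5\rfloor$ times gives $|h_n|\le({\rm const}\cdot t^2)^r/(2r)!\le e^{-N}$ for $|n|\le N/4$. Combining this with the bound on $\bar u$ for $|n|>N/4$, we find

$$\|\ddot h+KR^{-1}h\|_{\ell^2}\lesssim N^{-10}.$$

The operator $KR^{-1}$ is similar to the nonnegative operator $R^{-1/2}KR^{-1/2}$. Duhamel's formula thus gives $\|h\|_{\ell^2}\lesssim t^2N^{-10}\le N^{-9}$. This improves the assumed bound, so it holds for all $|t|\le N^{1/2}$. The result now follows from (5.2). ∎

### C. Cases I–III: $a\alpha=0$

These are the cases in which [1] obtains an NLS equation. Theorems 1 and 2 justify the corresponding bright breathers, with $\eta$ given by (3.4). For even potentials the focusing condition is

$$\big[16b\sin^4(k/2)+\beta(1-C)^4\big]\,\omega''<0 .$$

Taking $W'$ linear and $V'$ Hertzian covers the travelling bright breathers of [4].

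### D. Case IV: $a\ne0\ne\alpha$

Here [1] predicts Ginzburg-Landau dynamics. By (3.4), the contributions of the two springs to $\eta$ simply add, and both theorems apply unchanged. For any $a$, $\alpha$ and any admissible wavenumber, the focusing condition holds in an open half-plane of coefficients $(b,\beta)$.

### E. The monatomic FPUT chain

Without internal masses, $f$ is scalar, $G=\nu^2/(\nu^2-d\bar d/m)$, $E=d(k)$ and $m_e=m$. The proofs apply with the optical branches omitted.

Every $k\in(0,\pi)$ is now admissible. Indeed, $c=c_0\cos(k/2)<c_0$, the only tangency points are $\pm(k,\omega)$, $\omega''<0$, and $|\sin(jk/2)|<j\sin(k/2)$ for $j\ge2$. The formula following (3.3) gives

$$\eta=16\sin^4(k/2)\left[3b-2a^2-\frac{2a^2}{\sin^2(k/2)}\right].$$

So Theorems 1 and 2 hold, with $u$ reduced to its first component, at every $k_*\in(0,\pi)$ with $(3b-2a^2)\sin^2(k_*/2)>2a^2$. The potential need not be even.

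## VI. Conclusions

The presence of two quadratic nonlinearities does not obstruct breathers in a mass-in-mass chain. The envelope equation is the NLS equation, with the real coefficient (3.4). At every admissible focusing wavenumber, its soliton is close to an exact travelling breather on a ring, with exponentially small tails. It is also close, for an exponentially long time, to a finite-energy solution of the infinite chain.

Two questions remain open here. We have not determined whether these solutions are stable. Also, the upper bound on $N$ prevents us from letting $N\to\infty$ at fixed amplitude, so we do not obtain the orbits homoclinic to quasi-periodic tails sought in [11,12].

## Appendix A: Admissible wavenumbers

Differentiating (3.1) shows that the numbers $y_i=\nu_i^2$ are distinct roots of

$$h(y)=c^2,\qquad h=\frac{\Lambda(4-\Lambda)}{4y\Lambda'^2}.$$

After clearing denominators, $h$ is a quintic divided by a quartic. There are therefore at most five pairs of tangency points, and $h$ has a simple pole at infinity.

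*Proof of Lemma 1.* In the stated ranges $\omega$ is bounded below, so (A2) and (A3) involve only finitely many integers. Each condition then fails on a semialgebraic set of values of $(\cos k,\sin k)$. Such a set is finite unless it contains an interval.

Condition (A1) fails only finitely often, since the group velocities are nonconstant algebraic functions of $e^{ik}$. On an interval where (A1) holds, the tangency points depend analytically on $k$.

We claim that no nontrivial relation $\sum_is_i\nu_i={\rm const}$, with constant $s_i$, holds on such an interval. Suppose that $s_l\ne0$. The other $y_i$ are algebraic functions of $y_l$, distinct from $y_l$, with $h(y_i)=h(y_l)$. Continue the relation analytically along a path on which $y_l\to\infty$. Since $h$ is one-to-one near infinity, the other $y_i$ remain bounded. This contradicts the relation and proves the claim.

The claim immediately excludes the identity $j\nu_i=j'\nu_0$ for $i\ge1$ and $j\geq1$. If $(jk,j\omega)\in\Sigma$ throughout an interval, that point moves in the direction $(1,c)$. It is then a tangency point with $\nu_l=j\nu_0$, which the claim excludes for $j\ge2$.

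Finally, suppose that $(\xi_i,\nu_i)\pm(k,\omega)\in\Sigma$ throughout an interval, with $i\ge1$. The derivative of this point is $(\xi_i'\pm1)(1,c)$. So either the point is fixed, giving $\nu_i\pm\nu_0={\rm const}$, or it is a tangency point on a subinterval, giving $\nu_i\pm\nu_0\pm\nu_l=0$. The latter relation is nontrivial because its coefficients have an odd sum. Both possibilities contradict the claim. ∎
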